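# The real-zero problem for Mittag-Leffler functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For α > 2 we determine the set of β > 0 for which the Mittag-Leffler function $E_{\alpha,\beta}$ has only real zeros. It is an interval $(0,\beta_1(\alpha)]$, whose endpoint is the value at which the first two zeros collide. More generally, the number of non-real zeros is a nondecreasing staircase in β with steps of height two. The thresholds are analytic in α, and $\beta_1(\alpha)\sim\alpha^2/\log q_\infty$, where $q_\infty=3.2336\ldots$ is the partial theta constant.

## 1. The problem and the results

Let
$$E_{\alpha,\beta}(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(\alpha n+\beta)},\qquad \alpha,\beta>0 .$$
For which parameters are all its zeros real? The answer is classical for α ≤ 2 (see [PS]). If α < 2 there are non-real zeros, except for $E_{1,1}=\exp$. If α = 2 the zeros are all real exactly when β ≤ 3.

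**Previous results for α > 2.**

- Wiman [W] asserted in 1905 that the zeros of $E_{\alpha,1}$ are real. Pólya [P2] proved this for integer α.
- Ostrovskii and Peresyolkova [OP] proved it for all α > 2 and β = 1, 2, and raised the problem of describing the whole parameter set. Popov [Po] disproved the description they conjectured.
- The best results I know are in the monograph of Popov and Sedletskii [PS]. The zeros are real and simple for β ≤ 2α − 1. For large α this persists up to a small multiple of α², while non-real zeros exist from about $\alpha^2/\log2$ on.

These results leave open whether a single curve separates the two behaviours, as expected in [PS], and where that curve lies. I quote them from memory, and none is used below.

**Notation.** For α > 2 put
$$\theta=\pi/\alpha,\qquad \kappa=\cos\theta,\qquad\sigma=\sin\theta,\qquad B=\begin{cases}\alpha,&2<\alpha<3,\\ \alpha^2/2,&\alpha\ge3.\end{cases}$$
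The real zeros of $E_{\alpha,\beta}$ are negative. They correspond to the positive zeros of
$$y_\beta(x)=x^{\beta-1}E_{\alpha,\beta}(-x^\alpha).$$
Let $\phi(x)=\sigma x-(\beta-1)\theta$. Put $\xi_0=0$, and $\xi_j=\theta(\beta-1+j\alpha)/\sigma$ for j ≥ 1, so that $\phi(\xi_j)=j\pi$ for j ≥ 1. The *m-th window* is $W_m=(\xi_{2m-2},\xi_{2m})$. Zeros are counted with multiplicity.

**Theorem 1.** *For each α > 2 there is a sequence $B+1<\beta_1<\beta_2<\cdots\to\infty$ with the following properties, where $\beta_0=0$.*

1. *If $\beta_m<\beta\le\beta_{m+1}$, then $E_{\alpha,\beta}$ has exactly 2m non-real zeros. In particular, all zeros are real if and only if $\beta\le\beta_1$.*
2. *All real zeros are simple unless β is one of the $\beta_m$. In that case the real zero nearest the origin is double and the other real zeros are simple.*
3. *For β ≥ B and m ≥ 1, the function $y_\beta$ has in $W_m$ exactly two simple zeros if $\beta<\beta_m$, one double zero if $\beta=\beta_m$, and no zero if $\beta>\beta_m$.*

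So for β ≥ B, all complex zeros are real if and only if $y_\beta$ vanishes somewhere on the explicit interval $(0,\xi_2)$. For β < B they are always real.

**Theorem 2.** *Each $\beta_m(\alpha)$ is real-analytic on (2,∞), and $\beta_m(\alpha)/\alpha$ is strictly increasing. As α ↓ 2,*
$$\beta_m(\alpha)=3+\Big(1+\pi m\,\frac{\operatorname{Si}(2\pi m)}{\operatorname{Cin}(2\pi m)}\Big)(\alpha-2)+O\big((\alpha-2)^2\big),$$
*where $\operatorname{Si}(x)=\int_0^x\frac{\sin t}t\,dt$ and $\operatorname{Cin}(x)=\int_0^x\frac{1-\cos t}{t}\,dt$. Moreover*
$$\lim_{\alpha\to\infty}\frac{\beta_1(\alpha)}{\alpha^2}=\frac1{\log q_\infty}=0.8520\ldots$$

The constant $q_\infty=3.2336366\ldots$ is defined by the following known theorem [KLV, KS]: for λ > 0, the function
$$\Theta_\lambda(z)=\sum_{n\ge0}e^{-\lambda n(n-1)/2}z^n$$
has only real zeros if and only if $e^\lambda\ge q_\infty$.

**Method.** The strategy has parallels with Simon's study [S] of Beta–Gamma products. There, a Beta kernel is totally positive of all orders only when its second parameter is an integer. Integer shifts therefore reduce the problem to strips of unit width, and a Gamma factor supplies sign regularity that the Beta kernel lacks.

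Here, increasing β is a Beta transform:
$$y_{\beta+b}(x)=\frac{x^b}{\Gamma(b)}\int_0^1(1-t)^{b-1}y_\beta(xt)\,dt,\qquad b>0. \tag{1}$$
For non-integer b this transform is not variation diminishing, which is the obstacle to monotonicity in β. We use unit shifts to reduce small β to one strip. We then divide out the dominant oscillation. For α < 3 what remains is exactly a convolution of Gamma laws, and its unimodality forces any multiple zero to be the *first* zero. At a first zero, positivity of the Beta kernel is enough. For α ≥ 3 we reach the same conclusion by explicit estimates. The determinant identities of [S] are not needed.

The central statement is the following.

**Proposition 3.** *Let α > 2 and β ≥ B.*

- (a) *If $x_0>0$ and $y_\beta(x_0)=y_\beta'(x_0)=0$, then $y_\beta>0$ on $(0,x_0)$ and $y_\beta''(x_0)>0$.*
- (b) *$y_\beta(\xi_j)>0$ for even j ≥ 2.*
- (c) *If β = B + 1, then $y_\beta(\xi_j)<0$ for odd j.*

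## 2. Preliminaries

We use three standard facts [GKMR, PS]. First, $E_{\alpha,\beta}$ has order 1/α < 1, so it is a Hadamard product of genus zero. Second,
$$\int_0^\infty e^{-sx}y_\beta(x)\,dx=\frac{s^{\alpha-\beta}}{1+s^\alpha}\qquad(\operatorname{Re}s>1). \tag{2}$$
Third, as z → ∞, uniformly in arg z and locally uniformly in β > 0,
$$E_{\alpha,\beta}(z)=\frac1\alpha\sum_w w^{1-\beta}e^{w}+O(|z|). \tag{3}$$
The sum is over $w=|z|^{1/\alpha}e^{it}$ with $\alpha t\equiv\arg z \pmod{2\pi}$ and $|t|\le\pi/2$.

The next count is of a known type (compare [Se]). We prove it because we need uniformity.

**Lemma 4.** *Let β range over a compact subset of (0,∞). For all large j, uniformly in β, the function $E_{\alpha,\beta}$ has exactly j zeros in $|z|<\xi_j^\alpha$ and none on the boundary. Hence its non-real zeros and its multiple zeros stay in a fixed disc.*

*Proof.* Put $w=\xi_je^{i(\theta-\tau)}$ with $0\le\tau\le\theta$, and $z=w^\alpha$. In (3), only $w$ and $we^{-2i\theta}$ can give non-negligible terms. Using $\phi(\xi_j)=j\pi$, we obtain
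$$E_{\alpha,\beta}(z)=\alpha^{-1}w^{1-\beta}e^w\,(1+\eta+o(1)),\qquad \eta=e^{-2\sigma\xi_j\sin\tau+2i\sigma\xi_j(1-\cos\tau)} .$$
Since $0\le1-\cos\tau\le\sin\tau$, we have $\operatorname{Re}\eta\ge-e^{-\pi/2}$. So the last factor stays in the right half-plane, and it is real at both ends of the half-circle. The argument of $w^{1-\beta}e^w$ increases by jπ along the upper half-circle. The argument principle gives the count.

Each annulus between consecutive large circles therefore contains exactly one zero. By symmetry this zero is real. ∎

**Lemma 5 (unit shift, after Laguerre).** *If all zeros of $E_{\alpha,\beta+1}$ are real and simple, so are those of $E_{\alpha,\beta}$.*

*Proof.* Let $-r_n<0$ be the zeros of $E_{\alpha,\beta+1}$. The identity $E_{\alpha,\beta}=\beta E_{\alpha,\beta+1}+\alpha zE'_{\alpha,\beta+1}$ shows that $E_{\alpha,\beta}(-r_n)\neq0$ and that
$$\frac{E_{\alpha,\beta}(z)}{E_{\alpha,\beta+1}(z)}=\beta+\alpha\sum_n\frac z{z+r_n}.$$
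The right side has nonzero imaginary part off the real axis and positive derivative on it. ∎

**Lemma 6 (infinitesimal Beta transform).** *Let α ≥ 2, let $x_0>0$ be a multiple zero of $y=y_\beta$, and put $I_k=\int_0^1y(x_0t)(1-t)^{-k}dt$ for k = 1, 2. Then at $x_0$,*
$$\partial_\beta y=I_1,\qquad \alpha\,\partial_\alpha y=-I_2-(\beta-1)I_1 .$$

*Proof.* For the first identity, divide (1) by b and let b ↓ 0.

For the second, let $p_c(x)=x^{c-1}/\Gamma(c)$, so that $y=\sum(-1)^np_{\alpha n+\beta}$. Then $\alpha\partial_\alpha y$ is the derivative at b = 0 of $\sum(-1)^n\alpha n\,p_{\alpha n+\beta+b}$. This sum is the transform (1) of $g=xy'-(\beta-1)y$, and $g(x_0)=0$. Hence $\alpha\partial_\alpha y=\int_0^1g(x_0t)(1-t)^{-1}dt$. Integration by parts gives the formula. ∎

In the next two sections we write
$$v=\tfrac\alpha2e^{-\kappa x}y_\beta,\qquad h=v''+\sigma^2v .$$
If $x_0$ is a multiple zero of $v$, then $v''(x_0)=h(x_0)$ and
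$$v(x)=\frac1\sigma\int_0^{x_0-x}h(x+t)\sin\sigma t\,dt\qquad(0<x<x_0). \tag{4}$$

## 3. Proof of Proposition 3 for 2 < α < 3

Invert (2) with β = 1 by moving the contour to the negative axis. This gives the classical formula
$$\alpha y_1(x)=2e^{\kappa x}\cos\sigma x+\int_0^\infty e^{-xt}f(t)\,dt,\qquad f(t)=\frac{\alpha\sin\pi\alpha}{\pi}\,\frac{t^{\alpha-1}}{1+2t^\alpha\cos\pi\alpha+t^{2\alpha}} . \tag{5}$$
Here $f$ is positive and integrable.

Since β ≥ α > 2, we have $v(0)=v'(0)=0$, and $h$ is integrable near 0. By (2), for large λ the Laplace transform of $h$ is $\frac\alpha2H(\lambda+\kappa)$, where
$$H(s)=\frac{(s^2-2\kappa s+1)\,s^{\alpha-\beta}}{1+s^\alpha}.$$
Taking the Laplace transform of (5), we find
$$-\frac{H'(s)}{H(s)}=\frac{\beta-\alpha}s+\int_0^\infty\frac{f(t)}{s+t}\,dt .$$
Therefore
$$\frac{H(\lambda+\kappa)}{H(\kappa)}=\exp\Big(-\int_0^\infty(1-e^{-\lambda x})\frac{k(x)}x\,dx\Big),\qquad k(x)=e^{-\kappa x}\Big(\beta-\alpha+\int_0^\infty e^{-xt}f(t)\,dt\Big).$$
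Thus $h$ is a positive multiple of the density of a generalized Gamma convolution [Bo].

Yamazato's theorem [Y] states that self-decomposable laws are unimodal. This includes every law with a Laplace transform of the above form in which $k$ is nonnegative and nonincreasing. Also, $h$ is analytic and nonconstant on (0,∞). Hence $h>0$, and for some M ≥ 0 it is strictly increasing on (0,M) and strictly decreasing on (M,∞).

We use an elementary fact familiar from [P1]: if $w$ is positive, integrable and strictly decreasing on (0,T), with T ≤ ∞, then $\int_0^Tw(t)\sin\sigma t\,dt>0$.

*(a)* For $0<x\le M$ this fact gives
$$v(x)=\sigma^{-1}\int_0^xh(x-t)\sin\sigma t\,dt>0 .$$
So a multiple zero satisfies $x_0>M$. Applied to (4), the same fact gives $v>0$ on $(M,x_0)$. Finally $v''(x_0)=h(x_0)>0$.

*(b)* For x > M, the function $a(x)=\sigma^{-1}\int_0^\infty h(x+t)\sin\sigma t\,dt$ is positive, tends to 0, and solves $a''+\sigma^2a=h$. So $v-a$ is a sinusoid of frequency σ. By (3), $v-\cos\phi\to0$, and hence $v=\cos\phi+a$. Thus $v(\xi_j)>0$ for even j if $\xi_j>M$. The case $\xi_j\le M$ was covered in (a).

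*(c)* For β = α + 1 we have $y_\beta=1-y_1$ and $\xi_j=(j+1)\pi/\sigma$. For odd j, (5) gives
$$y_\beta(\xi_j)<1-\tfrac2\alpha e^{2\pi\cot\theta}.$$
This is negative, because $2\pi\cot\theta\ge\pi^2(\alpha-2)/\alpha>(\alpha-2)/2\ge\log(\alpha/2)$. ∎

## 4. Proof of Proposition 3 for α ≥ 3

Log-convexity of Γ gives $\Gamma(c+\alpha)>c^\alpha\Gamma(c)$. So for $x\le\beta$ the terms of the alternating series for $y_\beta$ decrease in modulus, and
$$v>0\quad\text{on }(0,\beta]. \tag{6}$$
From now on $x\ge\beta\ge\alpha^2/2$. We use the elementary bounds
$$\frac{27}4\le\alpha^2\sigma^2\le\pi^2,\qquad \frac1x\le\frac8{27}\sigma^2,\qquad \frac9{2\alpha^2}\le1-\kappa\le\min\Big(\frac{\pi^2}{2\alpha^2},\frac3{2\alpha}\Big). \tag{7}$$

Let $\nu=\beta-\alpha-1\ge\frac12$, and let K be the least integer with $K\alpha\ge\nu+1$. Put
$$g_n(x)=\frac\alpha2\,\frac{e^{-\kappa x}x^{\nu-n\alpha}}{\Gamma(\nu+1-n\alpha)}\quad(0\le n<K),\qquad g_n=0\quad(n\ge K),\qquad A=\sum_n(-1)^ng_n .$$

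**Lemma 7.** *We have $v=\cos\phi+A+R$, where $|R^{(j)}(x)|\le0.05\,\sigma^j$ for j = 0, 1, 2 and x ≥ β.*

*Proof.* With $\gamma=K\alpha-\nu-1\in[0,\alpha)$, the transform (2) equals
$$\sum_{n<K}(-1)^ns^{n\alpha-\nu-1}+(-1)^K\frac{s^\gamma}{1+s^\alpha}.$$
The sum produces $A$. We invert the last term along the rays $\arg s=\pm\omega$, where ω is the largest angle in (0,π] with $\cos\alpha\omega\ge0$. If α < 7/2, then ω = 5θ/2. In all cases $\omega\ge5\pi/7$.

The poles $e^{\pm i\theta}$ contribute $\cos\phi$ to $v$. The other poles crossed are $e^{\pm ik\theta}$ with k ≥ 3 odd and kθ < ω, and they occur only if α ≥ 7/2. Each pair contributes $\operatorname{Re}\big(c_ke^{(e^{ik\theta}-\kappa)x}\big)$ with $|c_k|=1$. We have
$$|e^{ik\theta}-\kappa|\le2\big|\sin\tfrac{k-1}2\theta\big|+\sigma\le k\sigma .$$
Also $1-\cos k\theta\ge2k^2/\alpha^2$, so $(\kappa-\cos k\theta)x\ge k^2-\pi^2/4$. The total contribution of these poles to $\sigma^{-j}|R^{(j)}|$ is therefore at most
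$$\sum_{k\ge3\text{ odd}}k^2e^{\pi^2/4-k^2}<0.014 .$$

On the rays $\operatorname{Re}s^\alpha\ge0$, so $|s^\gamma/(1+s^\alpha)|\le1$. Moreover $x|\cos\omega|\ge2.8$ and $\kappa x\ge\alpha^2/4$. The rays thus contribute at most
$$\frac{\alpha e^{-\kappa x}}{2\pi\sigma^2}\int_0^\infty(1+t)^2e^{-2.8t}dt\le0.71\cdot\frac{2\alpha^3}{27\pi}e^{-\alpha^2/4}.$$
This bound decreases for α ≥ 3. It is below 0.048 at α = 3 and below 0.034 at α = 7/2. ∎

Put $u=\nu/x<1$ and $\rho=u^\alpha$. The bound $(\log\Gamma)'(t)<\log t$ and Jensen's inequality give $\Gamma(c)/\Gamma(c-\alpha)\le(c-\alpha/2)^\alpha$ for c > α. Hence
$$g_{n+1}\le\rho g_n,\qquad 0<(1-\rho)g_0\le A\le g_0. \tag{8}$$
With $\Phi(u)=1-\log u-\kappa/u$, Stirling's bounds give
$$e^{-1/(12\nu)}\,\frac{\alpha\,e^{\nu\Phi(u)}}{2\sqrt{2\pi\nu}}\le g_0\le\frac{\alpha\,e^{\nu\Phi(u)}}{2\sqrt{2\pi\nu}} . \tag{9}$$
We split the range of u at $u_0=\kappa\alpha/(\alpha+1)$.

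**Lemma 8.** *If x ≥ β and $u\ge u_0$, then A > 1.1.*

*Proof.* We have $u_0\le u\le\nu/(\nu+\alpha+1)$. With (7) this gives
$$\tau:=\frac\nu{\alpha^2}\ge\frac{(1+1/\alpha)\kappa}{1+\alpha(1-\kappa)}\ge\frac{2/3}{5/2}=\frac4{15},\qquad\text{so }\nu\ge2.4 .$$
On $[u_0,1]$ the function Φ increases and then decreases. At the endpoints,
$$\Phi(1)=1-\kappa\ge\frac{4.5}{\alpha^2},\qquad \Phi(u_0)=-\log\kappa+\log\Big(1+\frac1\alpha\Big)-\frac1\alpha\ge\frac{\pi^2-1}{2\alpha^2}.$$
Thus $\nu\Phi(u)\ge4.43\,\tau$.

Bernoulli's inequality gives $1/\rho\ge(1+\alpha/\nu)^\alpha\ge w^{-3}$, where $w=3\tau/(1+3\tau)$. By (8) and (9),
$$A\ge e^{-1/28.8}\,\frac{e^{4.43\tau}}{2\sqrt{2\pi\tau}}\cdot\frac{1+w+w^2}{1+3\tau}.$$
For τ ≥ 4/15, the logarithmic derivative of the right side is at least $4.43-\frac{15}8-\frac53>0$. Its value at τ = 4/15 exceeds 1.108. ∎

**Lemma 9.** *If x ≥ β and $u\le u_0$, then*
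$$-A'\ge0.06\,\sigma A,\qquad A''+\sigma^2A\ge\tfrac13\big(\sigma^2A+\sigma|A'|\big).$$

*Proof.* Put $\ell=\kappa-u\ge\kappa/(\alpha+1)$ and $d=\alpha/x$. Then
$$g_n'=-(\ell+nd)g_n,\qquad g_n''=\big((\ell+nd)^2-(u-nd)/x\big)g_n .$$
With $S_k=\sum_{n\ge1}(-1)^{n-1}n^kg_n$, it follows that
$$-A'=\ell A-dS_1,\qquad A''=(\ell^2-u/x)A-(2\ell d+d/x)S_1-d^2S_2. \tag{10}$$

We have $\rho\le u_0^\alpha\le(3\kappa/4)^3<4/9$. So $ng_n$ is nonincreasing for n ≥ 1, and $n^2g_n$ is nonincreasing for n ≥ 2. With $q=\rho/(1-\rho)$, we get
$$0\le S_1\le g_1\le qA,\qquad S_2\le g_1\le qA .$$

Let $r=\log(1/\rho)$. Since $1-u\ge(\alpha+1)/x$, we have $d\le r/(\alpha+1)$. Also $qr=r/(e^r-1)\le e^{-r/2}=\sqrt\rho$. Using (7), we deduce
$$qd\le\frac{(3\kappa/4)^{3/2}}{\alpha+1}\le\frac\sigma4,\qquad qd^2\le\frac{re^{-r/2}}{\alpha^2}\le\frac2{e\alpha^2}\le\frac{8\sigma^2}{27e}.$$

The first identity in (10) now yields
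$$\ell\ \ge\ -\frac{A'}A\ \ge\ \frac{\kappa-0.65\,\kappa^{3/2}}{\alpha+1}\ \ge\ \frac{0.27}{\alpha+1}\ \ge\ 0.06\,\sigma .$$
Here we used concavity in $\kappa\in[\frac12,1]$ and $(\alpha+1)\sigma\le\pi+1$.

With $L=\ell/\sigma$, the second identity yields
$$\frac{A''+\sigma^2A}{\sigma^2A}\ge L^2-\frac L2+1-\frac8{27}-\frac2{27}-\frac8{27e}\ge L^2-\frac L2+0.52\ge\frac{1+L}3 .$$
Since $|A'|\le\sigma LA$, this proves the lemma. ∎

*Proof of (a).* Let $X=\max(\beta,\nu/u_0)$. By (6) and Lemmas 7 and 8, $v>0$ on (0,X]. So a multiple zero satisfies $x_0>X$.

Put $a=A+R$ and $N=(A^2+A'^2/\sigma^2)^{1/2}$. At $x_0$ we have $a=-\cos\phi$ and $a'=\sigma\sin\phi$. Hence $N(x_0)\ge1-0.05\sqrt2>0.92$. By Lemma 9,
$$(N^2)'=2A'(A''+\sigma^2A)/\sigma^2<0\quad\text{on }[X,\infty),$$
so N > 0.92 on $[X,x_0]$. On this interval Lemmas 7 and 9 give
$$\frac h{\sigma^2}\ge\frac N3-0.1>0,\qquad -\frac{a'}\sigma\ge\frac{0.06\,N}{\sqrt{1+0.06^2}}-0.05>0 .$$
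In particular $v''(x_0)=h(x_0)>0$. By (4), $v(x)>0$ whenever $\max(X,x_0-\pi/\sigma)\le x<x_0$.

Since $\sin\phi(x_0)=a'(x_0)/\sigma<0$, there is $x_1\in(x_0-\pi/\sigma,x_0)$ with $\cos\phi(x_1)=-1$. If $x_1\le X$ we are done. Otherwise $a(x_1)=1+v(x_1)>1$. As $a$ decreases, $a>1$ on $[X,x_1]$, and so $v>0$ there too.

*Proof of (b).* We have $\xi_j>\beta$ for j ≥ 1. For even j, $v(\xi_j)=1+A+R>0$.

*Proof of (c).* Now $\nu=\alpha^2/2-\alpha$ and $\xi_j\ge x_*:=\alpha^2/2+\alpha$. By (7), $\nu/x_*\le\kappa$, so $g_0$ decreases on $[x_*,\infty)$. Using (7) and $\log(x_*/\nu)\le(x_*-\nu)/\sqrt{x_*\nu}$, we obtain
$$\nu\Phi\Big(\frac\nu{x_*}\Big)=(1-\kappa)x_*-2\alpha+\nu\log\frac{x_*}\nu\le\frac{\pi^2}4+\frac32-\frac{8\alpha}{\alpha+2+\sqrt{\alpha^2-4}} .$$
The last fraction is at least $8/(1+\sqrt2)$, so the right side is below 0.654. By (8) and (9),
$$A(\xi_j)\le\tfrac12\sqrt{3/\pi}\;e^{0.654}<0.94 .$$
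For odd j this gives $v(\xi_j)<-1+0.94+0.05<0$. ∎

## 5. Proof of Theorem 1

Fix α. Let Z(β) be the number of non-real zeros, which is finite by Lemma 4. Call β ≥ B *critical* if $y_\beta$ has a multiple positive zero.

**Local behaviour.** Under a small change of β, simple real zeros stay real and simple, and non-real zeros stay non-real. By Lemma 4, no non-real or multiple zero arrives from infinity.

Suppose β is critical. By Proposition 3(a), $y_\beta$ has exactly one multiple positive zero $x_0$. It is the first zero, and $y_\beta''(x_0)>0$. Lemma 6 gives $\partial_\beta y(x_0)=I_1>0$.

For β′ near β, the function $y_{\beta'}$ therefore has exactly two complex zeros near $x_0$. It is strictly convex near $x_0$, and its local minimum has the sign of β′ − β. So these two zeros are real and simple if β′ < β, and non-real if β′ > β.

It follows that the critical values have no finite accumulation point. On [B,∞), the function Z is a left-continuous step function. It increases by 2 just after each critical value and changes nowhere else.

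**Starting strip.** At β = B + 1, parts (b) and (c) of Proposition 3 give a zero in every interval $(\xi_{j-1},\xi_j)$. By Lemma 4 these account for all the zeros, and they are simple. Thus Z(B+1) = 0 and B + 1 is not critical.

By the local analysis, [B, B+1] then contains no critical value, and Z = 0 on it. Lemma 5 extends reality and simplicity of all zeros to every β in (0, B+1].

**There are infinitely many critical values.** Write
$$F_\beta(z)=\Gamma(\beta)E_{\alpha,\beta}(\beta^\alpha z)=\prod_n(1+w_nz).$$
Its Taylor coefficients lie in (0,1], and each tends to 1 as β → ∞. So $F_\beta(1)\to\infty$, and $F_\beta\to1/(1-z)$ locally uniformly in the unit disc. In particular, all $|w_n|\le2$ for large β.

The real $w_n$ are positive, and $\sum w_n\le1$. Hence $\sum|w_n|\le1+4Z(\beta)$, and so $F_\beta(1)\le e^{1+4Z(\beta)}$. Therefore Z(β) → ∞. Listing the critical values as $\beta_1<\beta_2<\cdots$ proves parts 1 and 2.

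**Windows.** At β = B + 1 each window contains two zeros. By Proposition 3(b) and $E_{\alpha,\beta}(0)\ne0$, no zero meets an endpoint of a window while β ≥ B. So the number of zeros in a window can change only just after a critical value.

At a critical value the double zero is the first zero. It therefore lies in the first nonempty window, which then becomes empty. Induction on m proves part 3. ∎

## 6. Proof of Theorem 2

**Analyticity and monotonicity.** Consider the system $y=\partial_xy=0$. At a double first zero, its Jacobian with respect to (β,x) is $I_1\,y''(x_0)>0$. The implicit function theorem gives a local analytic curve $(\beta(\alpha),x(\alpha))$ of double zeros. The curve stays in the same window, so $\beta(\alpha)=\beta_m(\alpha)$ by Theorem 1(3). Lemma 6 gives
$$\alpha\beta_m'=\beta_m-1+I_2/I_1 . \tag{11}$$
Since $I_2>I_1>0$, we have $\alpha\beta_m'>\beta_m$. Thus $\beta_m/\alpha$ is strictly increasing.

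**The limit α ↓ 2.** At (α,β) = (2,3) we have $y=1-\cos x$. At its double zero $x_0=2\pi m$,
$$I_1=\operatorname{Cin}(2\pi m)>0,\qquad I_2=2\pi m\operatorname{Si}(2\pi m).$$
So an analytic curve of double zeros passes through this point too. For α slightly above 2, the curve satisfies β > B and $x\in W_m$, because $\xi_{2k}\to(2k+1)\pi$ for k ≥ 1. It therefore coincides with $\beta_m$, and (11) gives the stated slope.

**The limit α → ∞.** Take $\beta=\beta_1(\alpha)$. Rescale the function and its variable so that $E_{\alpha,\beta}$ becomes $\sum c_nz^n$ with $c_0=c_1=1$. Reality of the zeros implies $c_1^2\ge2c_0c_2$. Hence
$$\log2\le\log\frac{\Gamma(\beta)\Gamma(\beta+2\alpha)}{\Gamma(\beta+\alpha)^2}\le\alpha^2(\log\Gamma)''(\beta)\le\frac{\alpha^2}{\beta-1}.$$
Together with Theorem 1, this gives
$$1+\frac{\alpha^2}2<\beta_1(\alpha)\le1+\frac{\alpha^2}{\log2}\qquad(\alpha\ge3).$$

Let $\lambda\in[\log2,2]$ be any limit point of $\alpha^2/\beta_1(\alpha)$. Along a corresponding sequence, $\log\big(c_n^2/(c_{n-1}c_{n+1})\big)\to\lambda$ for each n ≥ 1. So $c_n\to e^{-\lambda n(n-1)/2}$. Since $c_{n+1}/c_n$ decreases in n, the rescaled functions converge to $\Theta_\lambda$ locally uniformly in ℂ.

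By Hurwitz's theorem, $\Theta_\lambda$ has only real zeros. Hence $\lambda\ge\log q_\infty$.

The function $\Theta_\lambda$ is nonconstant of order zero, so it has a zero. The smallest zeros of the approximants therefore stay bounded. These zeros are double, so $\Theta_\lambda$ has a negative zero of some order k ≥ 2.

Now put
$$T(\lambda,t)=\Theta_\lambda(-e^{t-\lambda/2})=\sum_{n\ge0}(-1)^ne^{nt-\lambda n^2/2}.$$
It satisfies $\partial_\lambda T=-\frac12\partial_t^2T$. At the corresponding real zero $t_0$, Taylor expansion gives, for some c ≠ 0,
$$\varepsilon^{-k/2}\,T(\lambda-\varepsilon,\,t_0+\sqrt\varepsilon\,w)\longrightarrow c\,e^{\partial_w^2/2}w^k\qquad(\varepsilon\downarrow0),$$
locally uniformly in w. The limit is a multiple of the Hermite polynomial $He_k(iw)$, which has non-real zeros. Thus $\Theta_{\lambda-\varepsilon}$ has non-real zeros for all small ε > 0, and so $\lambda\le\log q_\infty$.

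Every limit point of $\alpha^2/\beta_1(\alpha)$ therefore equals $\log q_\infty$. ∎
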